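\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}

\title{Dickey's stabilizing chain and the Young lattice of KP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Dickey's stabilizing chain, together with its known two-dimensional version, to a lattice of KP hierarchies labelled by all finite and infinite Young diagrams. The lattice exists for every tau function with $\tau(0)=1$, obeys Dickey's gluing equations along all rows and columns, and stabilizes to $\tau$ along every exhaustion of the quadrant. Each member has the smallest Schur support compatible with the coefficients it reproduces. This gives, for every $\tau$, the least degree of a polynomial tau function that agrees with $\tau$ through a given weight. For the Kontsevich--Witten tau function and weight $3n+2$, this degree is $9n(n+1)/2$.
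\end{abstract}

\end{frontmatter}

\section{Introduction}

The stabilizing chain of Dickey \cite{dickey} is a sequence of solutions of the Kadomtsev--Petviashvili (KP) hierarchy, each tied to the next by two additional fields. A solution is a dressing pseudo-differential operator ($\Psi$DO) $W=1+\sum_{m\geq1}w_m\partial^{-m}$ such that
\begin{equation}
\partial_sW=B_sW-W\partial^s,\qquad B_s=(W\partial^sW^{-1})_+ .
\label{kp}
\end{equation}
Here $\partial_s=\partial/\partial t_s$, $\partial=\partial_1$, $x=t_1$, and $+$ denotes the differential part. We call two solutions $W$ and $\tilde W$ \emph{glued} if there are fields $u$, $v$ with
\begin{equation}
(\partial+u)W=(\partial+v)\tilde W,
\label{glue}
\end{equation}
\begin{equation}
\partial_su=-{\rm res}\left((\partial+u)B_s(\partial+u)^{-1}\right),\qquad
\partial_sv=-{\rm res}\left((\partial+v)\tilde B_s(\partial+v)^{-1}\right),
\label{uv}
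\end{equation}
where ${\rm res}$ is the coefficient of $\partial^{-1}$. We allow $W=\tilde W$.

The chain is solved by Wronskians. Write $E=\exp\sum_{s\geq1}t_sz^s=\sum_{m\geq0}p_mz^m$, with $p_m=0$ for $m<0$. To a series $f=\sum_{l\in\mathbb Z}c_lz^l$ attach the functions
\[
y_n[f]=\sum_{m\geq0}c_{n-m}p_m,\qquad \partial_sy_n=\partial^sy_n=y_{n-s}.
\]
Given series $f_0,f_1,\ldots$, put
\begin{equation}
\tau_{ij}={\rm Wr}\big[y_{i-j}[f_0],\ldots,y_{i-j}[f_{i-1}]\big],\qquad W_{ij}=P_{ij}\partial^{-i},
\label{plane}
\end{equation}
where $P_{ij}$ is the monic differential operator of order $i$ that annihilates these $i$ functions. It is defined when $\tau_{ij}\not\equiv0$. Dickey's chain is the sequence $W_{i1}$. Give $t_s$ the weight $s$. If $f_b=z^b+\mbox{lower powers}$, then the terms of weight $w$ in $\tau_{i1}/\tau_{i1}(0)$ are the same for all $i\geq w$ \cite{iz,dickey}. The stable limit is a KP tau function, and every tau function with $\tau(0)=1$ arises in this way. The main example is Kontsevich's integral \cite{kontsevich}.

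Svinin \cite{svinin} showed that the operators (\ref{plane}) form a two-dimensional chain. The operators $W_{ij}$ and $W_{i+1,j}$ are glued for each $j$, and the shifts by $(0,1)$ and $(1,1)$ give two discrete KP hierarchies. However, the new lines need not stabilize. For example, take the stable limit $e^x=\sum\xi_\lambda s_\lambda$, where $s_\lambda$ is the Schur function and $1/\xi_\lambda$ is the product of the hook lengths. For $j\geq1$ the Cauchy--Binet formula gives $\tau_{ij}=\pm\sum_{\ell(\alpha)\leq i}\xi_{((j-1)^i)+\alpha}s_\alpha$. So the coefficient of $x$ in $\tau_{ij}/\tau_{ij}(0)$ is $i/(i+j-1)$, which is eventually constant only for $j=1$.

We construct an extension that has infinitely many directions and keeps the stabilization. To every $\tau$ with $\tau(0)=1$, with no genericity assumption, and to every finite or infinite Young diagram $D$ we attach a tau function $\tau_D$. These are glued along rows and columns, they stabilize to $\tau$, and horizontal strips give Dickey's chain (Theorem \ref{main}). Each $\tau_D$ is optimal among all KP tau functions that reproduce the same coefficients of $\tau$ (Theorem \ref{min}). The two-dimensional chain of \cite{svinin} becomes one layer of the construction (Proposition \ref{layer}). For generic $\tau$ the lattice is explicit and is characterized by having the fastest possible stabilization (Theorems \ref{normal} and \ref{rigid}). The Kontsevich--Witten tau function is not generic, and we treat it in Theorem \ref{kw}.

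Several ingredients come from earlier work. Lemma \ref{rank} is a form of the geometric description of Darboux transformations \cite{hl}. The pivoting in rule (\ref{rule}) is modelled on the algorithms of Berlekamp--Massey \cite{massey} and Beckermann--Labahn \cite{bl}. Its cases parallel the kinds of boxes in Deodhar's decomposition of a finite Grassmannian \cite{kw,tw,singh}. In matrix language, Theorem \ref{min} minimizes a family of ranks simultaneously over all completions of a staircase array. The problem for one rank was solved by Woerdeman \cite{woerdeman}, and a simultaneous problem with one missing block was solved in \cite{egc}. Rectangular Schur coefficients serve as cluster coordinates on the Sato Grassmannian in \cite{gk}. Other lattices of tau functions labelled by partitions arise when one group element acts on all basis vectors of the Fock space \cite{ho}; these are not designed to approximate a given tau function.

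Section 2 contains the general construction, and Section 3 the explicit cases.

\section{Young lattice of KP hierarchies}

\subsection{Gluing of dressing $\Psi$DO's}

We work in the ring ${\cal R}$ of formal series in $t_1,t_2,\ldots$ over $\mathbb C$, completed with respect to weight. Gluing fields lie in its field of fractions. From now on a \emph{tau function} is normalized by $\tau(0)=1$. The \emph{degree} of a polynomial is the largest weight of its terms.

Rows and columns are numbered from zero, so a partition is written $\lambda=(\lambda_0,\lambda_1,\ldots)$. The box $(b,k)$ lies in row $b$ and column $k$ and has \emph{weight} $b+k+1$. Let $R_{bk}$ be the rectangle of boxes $(b',k')$ with $b'\leq b$ and $k'\leq k$. A \emph{diagram} is a finite or infinite set $D$ of boxes that contains $R_{bk}$ whenever it contains $(b,k)$. Its row and column lengths are $D_b$ and $D^*_k$. We use the strips, staircases and thick hooks
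\[
S_i=\{b<i\},\qquad \Delta_w=\{b+k+1\leq w\},\qquad \Gamma_{nm}=\{b<n\mbox{ or }k<m\}.
\]

We recall Sato's description of solutions \cite{sato,ohta}. Let $H=\mathbb C((z^{-1}))$. Let $H_{<r}$ and $H_{\geq r}$ consist of the series whose exponents are all $<r$ or all $\geq r$, respectively. A \emph{frame} is a sequence $f_b=z^b+\mbox{lower powers}$, $b\geq0$. Its span $U$ satisfies $H=U\oplus H_{<0}$. These spaces $U$ correspond bijectively to tau functions by
\begin{equation}
\tau=\sum_\lambda\xi_\lambda s_\lambda,\qquad
\xi_\lambda=\det\left([z^{a-\lambda_a}]f_b\right)_{a,b<N},\qquad
s_\lambda=\det\left(p_{\lambda_a-a+b}\right)_{a,b<N}.
\label{tau}
\end{equation}
Here $[z^l]$ extracts a coefficient, and any frame of $U$ and any $N\geq\ell(\lambda)$ may be used. Each $U$ has exactly one frame of the form
\[
e_b=z^b+(-1)^b\sum_{k\geq0}A_{bk}z^{-k-1}.
\]
The \emph{hook matrix} $A$ is arbitrary, and $A_{bk}=\xi_{(k+1,1^b)}$. Using this frame in (\ref{tau}), we obtain:
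\begin{itemize}
\item[(L)] $\xi_\lambda$ depends only on the $A_{bk}$ with $b<\ell(\lambda)$ and $k<\lambda_0$.
\end{itemize}
We say that a tau function $\sigma$ \emph{interpolates} $\tau$ on $D$ if their hook matrices agree on $D$. By (L), interpolation on $\Delta_w$ is the same as agreement through weight $w$.

For $f\in H$ and $\chi=\sum_{m\geq m_0}a_mz^{-m}E$ with $a_m\in{\cal R}$, put
\[
\langle f,\chi\rangle=[z^{-1}]f\chi=\sum_ma_m\,y_{m-1}[f].
\]
The sum converges in ${\cal R}$, and the pairing commutes with every $\partial_s$. The dressing operator $W$ of $\tau$ solves (\ref{kp}), and $\psi=WE$ satisfies $\langle U,\psi\rangle=0$. We need two facts about the pairing.
\begin{itemize}
\item[(I)] If $\chi=\sum_{m\geq1}a_mz^{-m}E$ and $\langle U,\chi\rangle=0$, then $\chi=0$. Indeed, $y_{m-1}[e_b]=\delta_{m-1,b}$ at $t=0$, so the terms of least weight among the $a_m$ cannot cancel. In particular, $\langle U,WE\rangle=0$ determines $W$.
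\item[(II)] If $f\notin U$, then $\langle f,\psi\rangle$ stays nonzero at $t_2=t_3=\cdots=0$. Indeed, we may assume $f=z^{-k-1}+\mbox{lower powers}$ with $k\geq0$, and then the restriction is $x^k/k!+O(x^{k+1})$.
\end{itemize}

\begin{lem}
\label{rank}
The dressing operators of two tau functions are glued if and only if ${\rm rank}(A-\tilde A)\leq1$. This rank equals $\dim(U+\tilde U)/U$.
\end{lem}

\begin{pf}
The second statement holds because $e_b-\tilde e_b\in H_{<0}$. Suppose that the rank is at most one. Choose $0\neq f\in H_{<0}$ such that all $e_b-\tilde e_b$ are multiples of $f$. Then $V=U+\mathbb Cf=\tilde U+\mathbb Cf$. By (II), $\phi=\langle f,\psi\rangle$ and $\tilde\phi=\langle f,\tilde\psi\rangle$ are nonzero. Put $u=-\partial\ln\phi$ and $v=-\partial\ln\tilde\phi$. The series
\[
\chi=\phi\tilde\phi\left((\partial+u)\psi-(\partial+v)\tilde\psi\right)
\]
has the form $(a+O(z^{-1}))E$ and satisfies $\langle V,\chi\rangle=0$. By (I), $\chi=a\psi$. Pairing with $f$ gives $a\phi=0$. So $\chi=0$, which is (\ref{glue}).

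Next, $\partial_s\phi=B_s\phi$ and $\partial+u=\phi\partial\phi^{-1}$. Introduce the differential operator $M=\phi^{-1}B_s\phi$. Conjugation by a function preserves residues, so the first residue in (\ref{uv}) equals
\[
{\rm res}(\partial M\partial^{-1})=\partial\big(M(1)\big)=\partial\partial_s\ln\phi=-\partial_su .
\]
The same computation applies to $v$.

Conversely, assume (\ref{glue}). Then $(\partial+u)\langle f,\psi\rangle=0$ for all $f\in\tilde U$. Any two of these functions have zero Wronskian, so their restrictions to $t_2=t_3=\cdots=0$ are linearly dependent. By (II), any two elements of $\tilde U$ are dependent modulo $U$. \qed
\end{pf}

\subsection{Two-dimensional array of Laurent polynomials}

Let $\nu(f)$ be the lowest exponent of a nonzero Laurent polynomial $f$. Given an array $\theta=(\theta_{bk})_{b,k\geq0}$ of complex numbers, start from $g_{b0}=z^b$ and $h_{0k}=z^{-k-1}$. Call the box $(b,k)$ \emph{active} if $\theta_{bk}\neq0$ and $\nu(g_{bk})>\nu(h_{bk})$, and \emph{passive} otherwise. Define
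\begin{equation}
g_{b,k+1}=g_{bk}+\theta_{bk}h_{bk},\qquad
h_{b+1,k}=\begin{cases}g_{bk}/\theta_{bk}&\mbox{if $(b,k)$ is active},\\ -h_{bk}&\mbox{if $(b,k)$ is passive}.\end{cases}
\label{rule}
\end{equation}
The two outputs of the box $(b,k)$ depend only on the entries of $\theta$ in $R_{bk}$. For a finite diagram $D$, put
\[
r_b=\nu(g_{b,D_b}),\qquad \rho_k=\nu(h_{D^*_k,k}).
\]

\begin{lem}
\label{swap}
All $g_{bk}$ and $h_{bk}$ are nonzero, $g_{bk}\in H_{\geq-k}$ has highest term $z^b$, and $h_{bk}\in H_{\geq-k-1}\cap H_{<b}$. For each finite $D$, the numbers $r_b$, $\rho_k$ $(b,k\geq0)$ are pairwise distinct. Adding a passive box to $D$ changes none of them. Adding an active box $(b,k)$ exchanges $r_b$ and $\rho_k$, and thereby decreases $r_b$.
\end{lem}

\begin{pf}
The bounds on the exponents follow from (\ref{rule}) by induction. For the empty diagram, $r_b=b$ and $\rho_k=-k-1$. If $(b,k)$ can be added to $D$, then $D_b=k$ and $D^*_k=b$. So its inputs have the distinct lowest exponents $r_b$ and $\rho_k$. In an active box, (\ref{rule}) exchanges them. In a passive box, $\theta_{bk}=0$ or $r_b<\rho_k$, and (\ref{rule}) preserves both. In either case the outputs are nonzero. \qed
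\end{pf}

\begin{lem}
\label{coord}
For each $U$ there is exactly one array $\theta$ such that $g_{bk}\in U+H_{<-k}$ for all $b,k$. It is given by
\begin{equation}
\theta_{bk}=A_{bk}+\sum_{a=0}^{b-1}(-1)^{b-a}A_{ak}\,[z^a]g_{bk}.
\label{theta}
\end{equation}
The map $A\mapsto\theta$ is a bijection of the set of all arrays, and the restrictions of $A$ and $\theta$ to any diagram determine each other. Moreover,
\begin{equation}
\nu(g_{bk})=\max\{\nu(f_{\geq-k}):\ f\in U,\ f=z^b+\mbox{\rm lower powers}\},
\label{max}
\end{equation}
where $f_{\geq-k}$ is the part of $f$ in $H_{\geq-k}$.
\end{lem}

\begin{pf}
Let $\omega_k(f)$ be the coefficient of $z^{-k-1}$ in the projection of $f$ to $H_{<0}$ along $U$. Then $U+H_{<-k}$ is the common kernel of $\omega_0,\ldots,\omega_{k-1}$. We choose $\theta$ box by box so that
\[
g_{bk},\,h_{bk}\in U+H_{<-k},\qquad \omega_k(h_{bk})=(-1)^b .
\]
The initial data satisfy these conditions. If the inputs of a box satisfy them, then $g_{b,k+1}\in U+H_{<-k-1}$ exactly when $\theta_{bk}=(-1)^{b+1}\omega_k(g_{bk})$. With this choice, both cases of (\ref{rule}) give $h_{b+1,k}\in U+H_{<-k}$ and $\omega_k(h_{b+1,k})=(-1)^{b+1}$. This proves existence and uniqueness.

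We have $\omega_k(z^a)=(-1)^{a+1}A_{ak}$ for $a\geq0$, and $\omega_k(z^a)=0$ for $-k\leq a<0$. This gives (\ref{theta}). By induction, $\theta_{bk}-A_{bk}$ is a function of the other entries of $A$ in $R_{bk}$. So the map is triangular, and the statements about it follow.

Finally, the truncations $f_{\geq-k}$ of the elements of $U\cap H_{<b+1}$ form a space with basis $g_{0k},\ldots,g_{bk}$. By Lemma \ref{swap}, these have distinct lowest exponents. A combination with highest term $z^b$ involves $g_{bk}$, so its lowest exponent is at most $\nu(g_{bk})$. \qed
\end{pf}

\subsection{Young lattice of tau functions}

Let $\tau$ be a tau function with array $\theta$, and let $1_D$ be the indicator function of a diagram $D$. We define $\tau_D$ to be \emph{the tau function with array $\theta1_D$}. Its space and dressing operator are denoted by $U_D$ and $W_D$. By definition, $(\tau_D)_C=\tau_{C\cap D}$.

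\begin{thm}
\label{main}
For every tau function $\tau$ the following statements hold.
\begin{itemize}
\item[(a)] The series $g_{b,D_b}$, $b\geq0$, form a frame of $U_D$, where $g_{b,\infty}$ means $e_b$.
\item[(b)] The operators $W_{S_i}$ form Dickey's chain with stable limit $\tau$.
\item[(c)] If $D\subset\tilde D$ and $\tilde D\setminus D$ lies in one row or in one column, then $W_D$ and $W_{\tilde D}$ are glued.
\item[(d)] $\tau_D$ interpolates $\tau$ on $D$. In particular, it agrees with $\tau$ through weight $w$ if $D\supseteq\Delta_w$. So it stabilizes to $\tau$ along every increasing sequence of diagrams that exhausts the quadrant.
\item[(e)] If $\tilde D$ is obtained from $D$ by adding the box $(b,k)$, then
\[
\tau_{\tilde D}-\tau_D=\theta_{bk}\,s_{(k+1,1^b)}+\mbox{terms of weight greater than $b+k+1$}.
\]
\end{itemize}
\end{thm}

\begin{pf}
Part (d) follows from Lemma \ref{coord} and (L).

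(a) Apply (\ref{rule}) to the array $\theta1_D$. In row $b$ it produces $g_{bk}$ for $k\leq D_b$, and $g_{b,D_b}$ for all $k\geq D_b$. So if $D_b$ is finite, then $g_{b,D_b}\in\bigcap_k(U_D+H_{<-k})=U_D$. If $D_b$ is infinite, then $e_b\in U_D$ by (d).

(b) By (a), $U_{S_i}$ is spanned by $e_0,\ldots,e_{i-1}$ and $H_{\geq i}$. Build the operators (\ref{plane}) from a frame of $U$. When $\tau_{ij}(0)\neq0$, the coefficients of $P_{ij}$ lie in ${\cal R}$, and the definition of the pairing gives
\begin{equation}
\langle f,P_{ij}\partial^{\,j-1-i}E\rangle=P_{ij}\,y_{i-j}[f].
\label{pair}
\end{equation}
This vanishes for $f=e_0,\ldots,e_{i-1}$ and for $f\in H_{\geq i-j+1}$. Taking $j=1$ and using (I), we get $W_{S_i}=W_{i1}$.

(c) If the diagrams differ in one row, then the frames in (a) differ in one vector. Suppose that they differ in column $k$, in the rows $n\leq b<n'$, where $n'\leq\infty$. For these $b$ we have $g_{bk}\in U_D$. The outputs of a box are linear combinations of its inputs. So, by induction on $b$, both $g_{b,k+1}$ and $h_{b+1,k}$ lie in $U_D+\mathbb Ch_{nk}$. Hence $U_{\tilde D}\subset U_D+\mathbb Ch_{nk}$. In both cases Lemma \ref{rank} applies.

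(e) By the triangularity in Lemma \ref{coord}, the entry $(b,k)$ of the hook matrix changes by $\theta_{bk}$, and an entry $(b',k')$ can change only if $b'\geq b$ and $k'\geq k$. By (L), $\xi_\lambda$ can change only if $\lambda$ contains the hook $(k+1,1^b)$. \qed
\end{pf}

In particular, the operators $W_{\Gamma_{nm}}$ form a two-dimensional chain in which every line in either coordinate direction satisfies (\ref{kp})--(\ref{uv}) and has the stable limit $\tau$. Since $\Gamma_{nm}\supset\Delta_{n+m}$, the site $(n,m)$ reproduces $\tau$ through weight $n+m$. Dickey's chain is the edge $m=0$.

We now show that the members of the lattice cannot be made smaller. For a tau function $\sigma$, let $\Lambda(\sigma)$ be the union of all partitions $\lambda$ with $\xi_\lambda(\sigma)\neq0$. For a finite $D$, the numbers $r_b\leq b$ are distinct and equal $b$ for large $b$. So there is a partition $\widehat D=\widehat D(\tau)$ with $\{b-\widehat D_b\}_{b\geq0}=\{r_b\}_{b\geq0}$.

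\begin{thm}
\label{min}
Let $\tau$ be any tau function and $D$ any diagram.
\begin{itemize}
\item[(a)] Every tau function $\sigma$ that interpolates $\tau$ on $D$ satisfies $\Lambda(\sigma)\supseteq\Lambda(\tau_D)$.
\item[(b)] If $D$ is finite, then $\tau_D$ is a polynomial with $\Lambda(\tau_D)=\widehat D$ and degree
\[
d=\sum_{b\geq0}(b-r_b).
\]
No polynomial tau function of smaller degree interpolates $\tau$ on $D$.
\item[(c)] The interpolants of degree $d$ are exactly those whose arrays are obtained from $\theta1_D$ by placing arbitrary numbers in the finitely many boxes $(b,k)\notin D$ with $r_b<\rho_k$.
\end{itemize}
\end{thm}

\begin{pf}
Let $C$ be a finite diagram. Compute $\xi_\lambda(\tau_C)$ from (\ref{tau}) with the frame $g_{b,C_b}$. A nonzero term of the determinant matches the exponents $a-\lambda_a$ with lowest exponents $r_b$ that do not exceed them. After sorting, this says that $\lambda\subseteq\widehat C$. For $\lambda=\widehat C$, a permutation of the columns makes the matrix triangular with nonzero diagonal. So $\Lambda(\tau_C)=\widehat C$ and $\deg\tau_C=|\widehat C|$.

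By Lemma \ref{swap}, adding a passive box to $C$ leaves $\widehat C$ unchanged. Adding an active box replaces $\widehat C$ by a partition that strictly contains it.

Now let $R=(m^n)$ be a rectangle. Then $-m\leq r_b<n$ for $b<n$, and $r_b=b$ for $b\geq n$, so $\widehat R\subseteq R$. By (L), $\xi_\lambda(\tau_R)=\xi_\lambda(\tau)$ for all $\lambda\subseteq R$. Hence $\xi_{\widehat R}(\tau)\neq0$, and every $\lambda\subseteq R$ with $\xi_\lambda(\tau)\neq0$ lies in $\widehat R$. Every finite diagram lies in a rectangle. Therefore, for every tau function $\sigma$,
\begin{equation}
\Lambda(\sigma)=\bigcup_{C\ {\rm finite}}\Lambda(\sigma_C),\qquad
\deg\sigma=\sup_{C\ {\rm finite}}|\Lambda(\sigma_C)| .
\label{hull}
\end{equation}

Suppose that $\sigma$ interpolates $\tau$ on $D$. By Lemma \ref{coord}, their arrays agree on $D$, so $(\tau_D)_C=\sigma_{C\cap D}$. Applying (\ref{hull}) to $\tau_D$ and to $\sigma$ proves (a) and (b).

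It also shows that $\deg\sigma=d$ if and only if $\sigma$ has no active box outside $D$. As long as only passive boxes are added to $D$, the inputs of a new box $(b,k)$ have the lowest exponents $r_b$ and $\rho_k$ belonging to $D$. By induction, all outside boxes are passive exactly when the array of $\sigma$ vanishes in those with $r_b>\rho_k$. The remaining boxes are finite in number, because $r_b=b$ and $\rho_k=-k-1$ for large $b$ and $k$. \qed
\end{pf}

For example, take $D=\Delta_2$. Then
\[
\tau_D=1+A_{00}s_{(1)}+A_{01}s_{(2)}+A_{10}s_{(1,1)}+A_{01}A_{10}\cdot
\begin{cases}s_{(2,1)}/A_{00}&\mbox{if }A_{00}\neq0,\\ -s_{(2,2)}&\mbox{if }A_{00}=0.\end{cases}
\]

\subsection{Two-dimensional chains over the Young lattice}

We now include the whole chain (\ref{plane}), whether or not it stabilizes. Let the series $f_b$ be possibly infinite in both directions, and assume $\tau_{i1}(0)\neq0$ for all $i$. This means that the leading principal minors of $([z^a]f_b)_{a,b\geq0}$ are nonzero. After a triangular change of the $f_b$, which changes no $P_{ij}$, we have
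\[
f_b=f_b^-+f_b^+,\qquad f_b^-\in H_{<0},\qquad f_b^+=z^b+\mbox{higher powers}.
\]
Let $\tau$ be the tau function of the frame $e_b=z^b+f_b^-$. Let $T$ be the linear map on $H$ that fixes $H_{<0}$ pointwise and sends $z^b$ to $f_b^+$ for $b\geq0$. Define $W^D_{ij}$ by applying (\ref{plane}) to the series $Tg_{b,D_b}$. For each $D$ this is a two-dimensional chain in the sense of \cite{svinin}, at the sites where it is defined.

\begin{prop}
\label{layer}
If $D$ is the whole quadrant, then $W^D_{ij}=W_{ij}$. If $D$ and $\tilde D$ are as in Theorem \ref{main}(c), then $W^D_{ij}$ and $W^{\tilde D}_{ij}$ are glued at every site where both are defined. If the $f_b$ form a frame, then $W^D_{i1}=W_{D\cap S_i}$.
\end{prop}

\begin{pf}
The first statement holds because $Te_b=f_b$. For a frame, $T$ is the identity, and the last statement is Theorem \ref{main}(b) applied to $\tau_D$.

The hook matrices of $\tau_D$ and $\tau_{\tilde D}$ differ by a matrix of rank at most one. So $U_D\cap H_{<i}$ and $U_{\tilde D}\cap H_{<i}$ together span a space of dimension at most $i+1$. Their images $K$, $\tilde K$ under $f\mapsto y_{i-j}[Tf]$ define the two operators $P$, $\tilde P$ of order $i$. Choose an $(i+1)$-dimensional space of series $\sum c_mp_m$ that contains $K+\tilde K$. Its Wronskian is nonzero, as one sees at $t_2=t_3=\cdots=0$. The monic operator of order $i+1$ that annihilates it factors as
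\[
(\partial+u)P=(\partial+v)\tilde P .
\]
Here $u=-\partial\ln\phi$ with $\phi=Py$, for any $y$ in this space outside $K$, and similarly for $v$. This gives (\ref{glue}). By (\ref{kp}), $\partial_s\phi=B_s\phi$, so (\ref{uv}) follows as in Lemma \ref{rank}. \qed
\end{pf}

\section{Explicit lattices}

\subsection{Lattice of a normal tau function}

Call $\tau$ \emph{normal} if $\xi_{(m^n)}\neq0$ for all rectangles $(m^n)$.

\begin{thm}
\label{normal}
Let $\tau$ be normal.
\begin{itemize}
\item[(a)] All boxes are active, $\nu(g_{bk})=b-k$, and
\[
\theta_{bk}=\frac{\xi_{((k+1)^{b+1})}}{\xi_{(k^b)}},\qquad
g_{bk}=\frac1{\xi_{(k^b)}}\sum_{l=0}^k\xi_{(k^b,l)}\,z^{b-l}.
\]
\item[(b)] If $D$ is finite with $N$ rows, then $\tau_D=\det(y_a[g_{b,D_b}])_{a,b<N}$ and $\Lambda(\tau_D)=D$. It is the only tau function of degree at most $|D|$ that interpolates $\tau$ on $D$. In particular, the least degree needed to match $\tau$ through weight $w$ is $w(w+1)/2$.
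\item[(c)] $W_{\Gamma_{nm}}$ is also glued to $W_{\Gamma_{n+1,m+1}}$, and
\[
W_{\Gamma_{nm}}=G_{nm}^{-1}\,P_{n,m+1}\,\partial^{\,m-n},
\]
where $G_{nm}$ is a monic differential operator of order $m$.
\end{itemize}
\end{thm}

\begin{pf}
(a) Suppose that all boxes of $R_{bk}$ other than $(b,k)$ are active. By Lemma \ref{swap}, the inputs of each box $(a,l)\in R_{bk}$ have lowest exponents $a-l$ and $a-l-1$. So $(b,k)$ is active if $\theta_{bk}\neq0$. Put $g_{-1,k}=z^{-k-1}$ and $\theta_{-1,k}=1$. For $0\leq a\leq b$, rule (\ref{rule}) becomes
\begin{equation}
g_{a,k+1}=g_{ak}+c_{ak}\,g_{a-1,k},\qquad c_{ak}=\theta_{ak}/\theta_{a-1,k}.
\label{bidiag}
\end{equation}
Hence the numbers $\gamma_{ak}=[z^{a-k}]g_{ak}$ satisfy $\gamma_{a,k+1}=c_{ak}\gamma_{a-1,k}$, with $\gamma_{-1,k}=1$.

By (L) and Theorem \ref{main}, any $\xi_\lambda$ with $\lambda\subseteq(m^n)$ can be computed from $g_{0m},\ldots,g_{n-1,m}$. For $\lambda=(m^n)\subseteq R_{bk}$ the determinant is triangular and equals $\prod_{a<n}\gamma_{am}$. Therefore
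\[
\xi_{((k+1)^{b+1})}=\prod_{a=0}^bc_{ak}\gamma_{a-1,k}=\theta_{bk}\,\xi_{(k^b)} .
\]
So $\theta_{bk}\neq0$, which completes the induction. For $\lambda=(k^b,l)$, the column of $g_{bk}$ in the determinant vanishes in all rows except possibly the last. This gives $\xi_{(k^b,l)}=\xi_{(k^b)}[z^{b-l}]g_{bk}$.

(b) We have $r_b=b-D_b$ and $\rho_k=D^*_k-k-1$, so $\widehat D=D$. If $(b,k)\notin D$, then $k\geq D_b$ and $b\geq D^*_k$, so $r_b>\rho_k$. Now apply Theorem \ref{min}. The determinant formula follows from (\ref{tau}) and the Cauchy--Binet formula.

(c) The frame of $U_{\Gamma_{nm}}$ consists of $e_0,\ldots,e_{n-1}$ and the $g_{bm}$ with $b\geq n$. By (\ref{bidiag}), $U_{\Gamma_{n+1,m+1}}\subset U_{\Gamma_{nm}}+\mathbb Ce_n$, so Lemma \ref{rank} applies.

Put $X=P_{n,m+1}\partial^{\,m-n}$ and $W=W_{\Gamma_{nm}}$. We have $\tau_{n,m+1}(0)=\pm\xi_{(m^n)}\neq0$, and $g_{bm}\in H_{\geq n-m}$ for $b\geq n$. So (\ref{pair}) gives $\langle U_{\Gamma_{nm}},XE\rangle=0$. With $G_{nm}=(XW^{-1})_+$, the operator $X-G_{nm}W$ has negative order, and it vanishes by (I). \qed
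\end{pf}

Thus the thick hooks form an analogue of the Pad\'e table, and the half-plane $j\geq1$ of the chain (\ref{plane}) is its table of numerators. The next theorem shows that the rate in Theorem \ref{main}(e) cannot be improved, and that this rate forces our construction.

\begin{thm}
\label{rigid}
Let $\sigma_D$ be tau functions labelled by the finite diagrams. Assume that $\Lambda(\sigma_D)\subseteq D$ and that $\xi_R(\sigma_D)\neq0$ for all rectangles $R\subseteq D$. Assume also that the dressing operators of $\sigma_D$ and $\sigma_{\tilde D}$ are glued whenever $\tilde D$ is obtained from $D$ by adding one box $(b,k)$. Then each such difference $\sigma_{\tilde D}-\sigma_D$ has a term of weight at most $b+k+1$. If none has a term of smaller weight, then $\sigma_D=\tau_D$ for a unique normal $\tau$.
\end{thm}

\begin{pf}
By Lemma \ref{rank}, the difference of the two hook matrices has entries $\alpha_{b'}\beta_{k'}$. The coefficient $\xi_{R_{bk}}$ is zero for $\sigma_D$ and nonzero for $\sigma_{\tilde D}$. By (L), the first indices $b_0$, $k_0$ with $\alpha_{b_0}\neq0$, $\beta_{k_0}\neq0$ therefore satisfy $b_0\leq b$ and $k_0\leq k$. The hook $(k_0+1,1^{b_0})$ occurs in $\sigma_{\tilde D}-\sigma_D$, which proves the first statement.

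Under the last hypothesis, $(b_0,k_0)=(b,k)$. So no entry of the hook matrix in $D$ changes. Every finite diagram that contains a box $(b',k')$ is obtained from $R_{b'k'}$ by adding boxes. Hence the entry $(b',k')$ is the same for all such diagrams. These entries define the only tau function $\tau$ that is interpolated by every $\sigma_D$ on $D$. It is normal by (L), and $\sigma_D=\tau_D$ by Theorem \ref{normal}(b). \qed
\end{pf}

If all $\xi_{(m^n)}$ are positive, then all $\xi_\lambda$ are positive \cite{gk}. In this case the lattice is monotone, and it converges at every point where the Schur series of $\tau$ converges absolutely.

\begin{prop}
Suppose that all $\xi_{(m^n)}$ are positive. If $D\subseteq\tilde D$, then $0\leq\xi_\lambda(\tau_D)\leq\xi_\lambda(\tau_{\tilde D})\leq\xi_\lambda$ for all $\lambda$. Hence, for $D\supseteq\Delta_w$ and any complex times $t$ with $\sum\xi_\lambda|s_\lambda(t)|<\infty$,
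\[
|\tau(t)-\tau_D(t)|\leq\sum_{|\lambda|>w}\xi_\lambda\,|s_\lambda(t)| .
\]
\end{prop}

\begin{pf}
All $c_{ak}$ are positive. The polynomials produced by the array $\theta1_D$ obey (\ref{bidiag}) with $c$ replaced by $c1_D$. Fix $(m^n)\supseteq\lambda$, and consider the lists of these polynomials
\[
(z^{-m},\ldots,z^{-k-1},g_{0k},\ldots,g_{n-1,k}),\qquad k=0,\ldots,m .
\]
The first list consists of consecutive monomials. Each further list is obtained from the previous one by a rectangular bidiagonal matrix whose nonzero entries are $1$ or some $c_{ak}$. Every minor of a bidiagonal matrix is zero or a product of its entries. By the Cauchy--Binet formula, $\xi_\lambda(\tau_D)=\Phi_\lambda(c1_D)$, where the polynomial $\Phi_\lambda$ has nonnegative coefficients and does not depend on $D$. This gives the inequalities, and the estimate follows from Theorem \ref{main}(d). \qed
\end{pf}

\subsection{Lattice of the Kontsevich--Witten tau function}

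Let $\tau_{\rm KW}$ be the Kontsevich--Witten tau function \cite{kontsevich}, with the $k$th power of a $\psi$-class coupled to $(2k+1)!!\,t_{2k+1}$. It depends only on odd times, and all its terms have weights divisible by $3$. So it is not normal.

Let $Q_\mu$ be the Schur $Q$-functions \cite{macdonald}, built from $\sum q_mz^m=\exp(2\sum_{s\ {\rm odd}}t_sz^s)$, and put $t^*_s=\delta_{s,3}/3$. We use two published results. The first is the formula of Mironov and Morozov \cite{mm}, proved in \cite[Corollary 1.2]{ly}:
\begin{equation}
\tau_{\rm KW}=\sum_{\mu\ {\rm strict}}a_\mu\,2^{-\ell(\mu)}Q_\mu(t),\qquad
a_\mu=16^{-|\mu|/3}\,Q_{2\mu}(t^*)\prod_{i<\ell(\mu)}(2\mu_i-1)!! .
\label{mm}
\end{equation}
The second follows from the product formula in \cite[Theorem 3.1]{ly}. For a strict partition $\eta$, one has $Q_\eta(t^*)\neq0$ if and only if $\eta$ has equally many parts congruent to $1$ and to $2$ modulo $3$.

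\begin{lem}
\label{rect}
For $\tau_{\rm KW}$ and $m\geq n\geq1$, we have $\xi_{(m^n)}=\xi_{(n^m)}=a_\mu$, where $\mu=(m+n-1,m+n-3,\ldots,m-n+1)$. This number is nonzero if $m$ and $n$ are divisible by $3$.
\end{lem}

\begin{pf}
Transposition of partitions changes the signs of the even times, so $\xi_{(m^n)}=\xi_{(n^m)}$. The rest uses a known identity between rectangles and trapezoids (see \cite{worley}), whose proof we recall.

Write $2^{-\ell(\eta)}Q_\eta=\sum_\lambda\kappa_{\eta\lambda}s_\lambda$. By \cite[Chapter III]{macdonald}, $\kappa_{\eta\lambda}=0$ unless $\eta$ dominates $\lambda$, and $\sum_\eta\kappa_{\eta\lambda}Q_\eta=\det(q_{\lambda_a-a+b})$. For $\lambda=(m^n)$, only $\eta$ with at most $n$ parts can occur. So we may put $t_s=\frac1s\sum_{i=1}^nx_i^s$, since these $Q_\eta$ remain linearly independent. The determinant becomes the hook Schur function in two equal sets of $n$ variables. By the factorization formula of Berele and Regev \cite{br}, it equals
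\[
\prod_ix_i^{m-n}\prod_{i,j}(x_i+x_j)=2^n\prod_ix_i^{m-n+1}\prod_{i<j}(x_i+x_j)^2 .
\]
Put $\delta=(n-1,\ldots,1,0)$. In $n$ variables, $s_\delta=\prod_{i<j}(x_i+x_j)$, and $Q_\eta=2^ns_\delta s_{\eta-\delta}$ when $\ell(\eta)=n$. So the displayed product is $Q_\mu$. Hence $\kappa_{\eta,(m^n)}$ is $1$ for $\eta=\mu$ and $0$ otherwise, and (\ref{mm}) gives $\xi_{(m^n)}=a_\mu$.

The parts of $2\mu$ form an arithmetic progression of length $n$ with difference $4$. If $3$ divides $n$, they are equally distributed modulo $3$, so $a_\mu\neq0$. \qed
\end{pf}

\begin{thm}
\label{kw}
For $\tau_{\rm KW}$, a box is active if and only if its weight is divisible by $3$. Let $n\geq1$ and $3n\leq w\leq3n+2$. The least degree of a polynomial KP tau function that agrees with $\tau_{\rm KW}$ through weight $w$ is
\[
\frac{9n(n+1)}2 .
\]
For $w=3n+2$ there is exactly one such polynomial of this degree. Its part of highest weight is a multiple of $s_\lambda$ with $\lambda=((3n)^3,(3n-3)^3,\ldots,3^3)$.
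\end{thm}

\begin{pf}
The entry $A_{bk}$ vanishes unless $3$ divides $b+k+1$. So for $\epsilon=0,1,2$ we can write $e_{3a+\epsilon}(z)=z^\epsilon e^\epsilon_a(z^3)$, where $(e^\epsilon_a)_{a\geq0}$ is the frame of a tau function $\tau^\epsilon$. Sorting rows and columns in (\ref{tau}) by their residues modulo $3$ gives
\[
\xi_{((3m)^{3l})}(\tau_{\rm KW})=\prod_{\epsilon=0}^2\xi_{(m^l)}(\tau^\epsilon).
\]
By Lemma \ref{rect}, each $\tau^\epsilon$ is normal.

Let $b=3a+\epsilon$. In (\ref{max}) we may replace $f$ by its part with exponents congruent to $\epsilon$. This part still lies in $U$, and the replacement does not decrease $\nu(f_{\geq-k})$. The inequality $3l+\epsilon\geq-k$ means $l\geq-\lfloor(k+\epsilon)/3\rfloor$. So (\ref{max}) and Theorem \ref{normal}(a), applied to $\tau^\epsilon$, give
\[
\nu(g_{bk})=b-3\left\lfloor\frac{k+\epsilon}3\right\rfloor .
\]
Thus $\nu(g_{b,k+1})=\nu(g_{bk})-3$ if $3$ divides $b+k+1$, and $\nu(g_{b,k+1})=\nu(g_{bk})$ otherwise. By Lemma \ref{swap}, this identifies the active boxes.

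For $D=\Delta_w$ we obtain
\[
r_b=b-3\max\left(n-\lfloor b/3\rfloor,\,0\right).
\]
This sequence is strictly increasing, so $\widehat D_b=b-r_b$. Hence $\widehat D=\lambda$, which has $9n(n+1)/2$ boxes. Theorem \ref{min}(b) gives the least degree.

Now let $w=3n+2$ and $(b,k)\notin D$. By Theorem \ref{min}(c), it remains to exclude $r_b<\rho_k$. If $k\geq3n$, then column $k$ of $D$ has no active box, and $\rho_k=-k-1<r_0\leq r_b$. If $k<3n$, then the last active box of this column lies in row $b_0=3n-k-1$. It has weight $3n$, so it is also the last active box of its row. Therefore $\rho_k=\nu(g_{b_0k})=r_{b_0}+3$. Since $b\geq b_0+3$, we get $r_b\geq r_{b_0}+3=\rho_k$. \qed
\end{pf}

For comparison, one can make the member $i=3n$ of Dickey's chain polynomial by keeping only the $s_\lambda$ inside the $3n\times3n$ square. This also matches $\tau_{\rm KW}$ through weight $3n$, but by Lemma \ref{rect} its degree is $9n^2$.

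\section{Conclusion}

Dickey's chain is the sequence of horizontal strips in a lattice of KP hierarchies labelled by all Young diagrams, and its two-dimensional extension is the layer over the whole quadrant. The gluing equations hold along every row and column, and the stable limit is the same along every exhaustion. The finite sites are polynomial solutions of least degree with prescribed hook coefficients, so they play the part of Taylor polynomials for the KP hierarchy.

\end{document}
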